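# A short proof of the Alves–Saldanha theorem on intersections of real Bruhat cells

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give an elementary proof of the main theorem of Alves and Saldanha on the homotopy type of intersections of real Bruhat cells. The low-dimensional statements follow by forgetting variables along convex fibres. The component of even Euler characteristic is found by writing down a sphere inside it. As a by-product, four components left undetermined by Alves and Leal are shown to be contractible.

## 1. Introduction

Put $N=n+1$. Let $\mathrm{Lo}$ and $\mathrm{Up}$ be the lower unitriangular and the upper triangular subgroups of $\mathrm{GL}_N(\mathbb R)$. For $\sigma\in S_N$, let $P_\sigma$ be the permutation matrix with ones in the positions $(j,\sigma(j))$, and set
$$\mathrm{BL}_\sigma=\mathrm{Lo}\cap \mathrm{Up}\,P_\sigma\,\mathrm{Up}.$$
Let $\eta$ be the permutation $j\mapsto N+1-j$.

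**Theorem** (Alves–Saldanha [AS, Theorem 1]).

1. *For $n\le4$, every component of every $\mathrm{BL}_\sigma$ is contractible.*
2. *For $\sigma=563412\in S_6$, some components of $\mathrm{BL}_\sigma$ are homotopy equivalent to $S^1$.*
3. *For $n\ge5$, some components of $\mathrm{BL}_\eta$ have even Euler characteristic.*

**Previous work.** The proof in [AS] stratifies $\mathrm{BL}_\sigma$ using the spin group, builds a dual CW complex and studies its attaching maps. Part 1 is then a long case-by-case computation, with samples given in [AS] and the hardest case in [AS2]. Part 2 is read off from an explicit 2-complex. Part 3 combines cell counts in a Clifford algebra with the theorem of Shapiro, Shapiro and Vainshtein [SSV] that $\mathrm{BL}_\eta$ has $3\cdot2^n$ components for $n\ge5$. I know of no other proof.

Alves and Leal [AL] extended this method to the permutations in $S_6$ with at most 12 inversions. They left open the homotopy type of four components of $\mathrm{BL}_{563412}$, each of Euler characteristic 1.

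**What is new.** We prove the whole Theorem without the cell complex, the Clifford algebra or the count of components. Part 1 reduces to two families of words, and part 2 to rank-one changes of a $2\times2$ matrix. Part 3 comes from a sphere of dimension $\lfloor N/2\rfloor-2$, which is connected once $n\ge5$. The auxiliary results of [AS] about their cell complex are neither used nor reproved. A few more lines give the following statement, which shows that the four components left open in [AL] are contractible.

**Proposition.** *Every component of $\mathrm{BL}_{563412}$ is contractible or homotopy equivalent to $S^1$.*

**Borrowed ideas.** The spaces $X(w)$ of Section 3 are real forms of double Bott–Samelson cells. Their invariance under braid moves and rotation is known [SW, GSW], and we include a direct proof. Our two families of words are the familiar braids of cluster types A and D. The sign symmetries of Section 5 appear in [AS], and the obstruction in Step 2 there is their spin label in different language. The parity principle in Step 4 is classical.

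We assume only textbook facts about the Bruhat decomposition [St], the fundamental group of $\mathrm{GL}_N(\mathbb R)$ and Euler characteristics of semialgebraic sets [vdD]. They are stated where they are used.

In parts 2 and 3 it suffices to find one component. Conjugation by $\operatorname{diag}(-1,1,\dots,1)$ then gives another, because it reverses the sign of a nowhere vanishing entry ($L_{51}$ and $L_{N1}$, respectively).

## 2. Forgetting variables

**Lemma 1.** *Let $M$ be a manifold and let $W\subset M\times\mathbb R^k$ be an open set whose fibres over $M$ are convex or empty. Then the projection of $W$ onto its image in $M$ is a homotopy equivalence.*

*Proof.* Since $W$ is open, constant sections exist locally over the image. A partition of unity combines them into a global section. Retract each fibre linearly onto this section. ∎

We refer to a use of Lemma 1 as *forgetting* the coordinates of $\mathbb R^k$.

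Identify $\mathbb R^2$ with $\mathbb C$, and define
$$Y^\pm=\{(t,s,a,b)\in\mathbb R^4:\ \pm(1+ta+sb)>0\},\qquad \zeta=1+t(a+ib).$$
If $\zeta$ is real, then either $t=0$ and $\zeta=1$, or $b=0$ and $\zeta=1+ta+sb$. So $\zeta\neq0$ on $Y^\pm$, and on $Y^+$ it has a continuous argument $\varphi\in(-\pi,\pi)$. Let $J(x)$ denote $(0,\pi)$, $\{0\}$ or $(-\pi,0)$ according as $x>0$, $x=0$ or $x<0$.

**Lemma 2.**

(a) *Fix $(t,b)$. The values of $\varphi$ on the corresponding slice of $Y^+$ fill out $J(tb)$. For every interval $K$, the set of $(a,s)$ in this slice with $\varphi\in K$ is convex or empty.*

(b) *Let $M$ be a manifold and let $c:M\to\mathbb C\setminus\{0\}$ be continuous. The subset $\{\operatorname{Re}(c\zeta)\ne0\}$ of $M\times Y^-$ is homotopy equivalent to a four-sheeted covering space of $M$.*

*Proof.* (a) The slice is convex and contains $(a,s)=(0,0)$. If $tb=0$, then $\varphi=0$ on it. If $tb\neq0$, every value of $a$ occurs in the slice, and $\zeta$ runs along the line $\operatorname{Im}\zeta=tb$. So $\varphi$ is a monotone function of $a$ alone, with range $J(tb)$.

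(b) Since $c$ may be replaced by $-c$, it suffices to show that $\{\operatorname{Re}(c\zeta)>0\}$ is homotopy equivalent to a double cover of $M$. Write $u=(t,s)$, $v=(a,b)$ and $\bar c=\nu=(\nu_1,\nu_2)$. The conditions are
$$1+u\cdot v<0,\qquad \nu_1+t\,(\nu\cdot v)>0.$$
Both are affine in $v$, so we may forget $v$. It remains to decide when a solution $v$ exists.

* If $t\ne0$ and $u\notin\mathbb R\nu$, one always exists.
* If $t\neq0$ and $u\in\mathbb R\nu$, then $t\nu=\nu_1u$, and the second condition reads $\nu_1(1+u\cdot v)>0$. A solution exists if and only if $\nu_1<0$.
* If $t=0$, a solution exists if and only if $u\neq0$ and $\nu_1>0$.

Thus the excluded vectors $u$ form a line: it is $\mathbb R\nu$ when $\nu_1\ge0$, and $\{t=0\}$ when $\nu_1\le0$. The two descriptions agree at $\nu_1=0$, so the line varies continuously over $M$. Its complement retracts linearly onto its two unit normal vectors, which form a double cover of $M$. ∎

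## 3. Proof of part 1

Let $\Delta_j(g)$ be the leading principal $j\times j$ minor of $g$, with $\Delta_0=1$. By the LU factorization, $L\mapsto L\,\mathrm{Up}$ identifies $\mathrm{BL}_\sigma$ with the part of the Schubert cell $\mathrm{Up}\,P_\sigma\mathrm{Up}/\mathrm{Up}$ on which all $\Delta_j$ are nonzero.

Let $B_k(z)$ be the identity matrix with $\begin{pmatrix}z&1\\1&0\end{pmatrix}$ placed in rows and columns $k,k+1$. For a word $w=k_1\dots k_\ell$ in the letters $1,\dots,n$, put
$$B_w(z)=B_{k_1}(z_1)\cdots B_{k_\ell}(z_\ell),\qquad X(w)=\{z\in\mathbb R^\ell:\ \Delta_j(B_w(z))\ne0\text{ for all }j\}.$$
Let $w$ be a reduced word for $\sigma$, that is, a shortest word with $B_w(0)=P_\sigma$. Then $z\mapsto B_w(z)\,\mathrm{Up}$ is the standard homeomorphism from $\mathbb R^\ell$ onto the Schubert cell. Hence $\mathrm{BL}_\sigma\cong X(w)$.

**Lemma 3.** *The following hold for arbitrary words.*

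(a) *The braid moves $k(k{+}1)k\leftrightarrow(k{+}1)k(k{+}1)$ and $jk\leftrightarrow kj$, for $|j-k|\ge2$, preserve $X(w)$ up to homeomorphism.*

(b) *If $w$ and $w'$ have no letter in common, then $X(ww')=X(w)\times X(w')$.*

(c) *(Rotation.) $X(kw)\cong X(wk)$.*

*Proof.* (a) The matrices of distant letters commute, and
$$B_k(x)B_{k+1}(y)B_k(z)=B_{k+1}(z)B_k(y+xz)B_{k+1}(x).$$

(b) If $j$ does not occur in a word, the matrix of that word is block diagonal with blocks of sizes $j$ and $N-j$. So $\Delta_j(B_wB_{w'})=\Delta_j(B_w)\Delta_j(B_{w'})$ for every $j$.

(c) Let $g=B_w(z)$. For $j\ne k$, both $\Delta_j(B_k(x)g)$ and $\Delta_j(gB_k(y))$ equal $\pm\Delta_j(g)$. Let $\begin{pmatrix}a&b\\c&d\end{pmatrix}$ be the matrix of the four minors of $g$ obtained by bordering its leading block of size $k-1$ with row $k$ or $k+1$ and column $k$ or $k+1$. Then
$$\Delta_k(B_k(x)g)=ax+c,\qquad \Delta_k(gB_k(y))=ay+b.$$
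By Sylvester's identity, $ad-bc=\Delta_{k-1}(g)\Delta_{k+1}(g)$, which is nonzero on both spaces. Therefore
$$y=-\frac{bx+d}{ax+c},\qquad x=-\frac{cy+d}{ay+b}$$
define mutually inverse homeomorphisms, since either formula gives $(ax+c)(ay+b)=bc-ad$. ∎

Call $w$ *good* if all components of $X(w)$ are contractible. We write $k^p$ for the letter $k$ repeated $p\ge0$ times.

**Lemma 4.** *The words $k^p$ and $1221\,2^p$ are good.*

*Proof.* Let $h=\begin{pmatrix}z_1&1\\1&0\end{pmatrix}\cdots\begin{pmatrix}z_p&1\\1&0\end{pmatrix}$, and follow the line spanned by the first column of the partial products. As $z_j$ varies, the $j$-th line runs once through all lines other than the previous one. Let $\theta_j\in(0,\pi)$ be the counterclockwise angle from the previous line to the $j$-th. The $\theta_j$ can replace the $z_j$ as coordinates, and $h_{11}+ih_{21}$ is a nonzero real multiple of $e^{i\theta}$, where $\theta=\sum_j\theta_j$.

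Thus $X(k^p)$ is the subset $\{\cos\theta\neq0\}$ of the cube $(0,\pi)^p$. Its components are convex.

For the second word, multiplying out gives
$$B_{1221}(s,t,a,b)=\begin{pmatrix}1+ta+sb&s&t\\ b&1&0\\ a&0&1\end{pmatrix}.$$
After right multiplication by $\operatorname{diag}(1,h)$, the two nonconstant leading minors are
$$\Delta_1=1+ta+sb,\qquad \Delta_2=(1+ta)h_{11}-tb\,h_{21}=\operatorname{Re}\big((h_{11}+ih_{21})\zeta\big).$$
So $X(1221\,2^p)$ is the subset $\{\operatorname{Re}(e^{i\theta}\zeta)\neq0\}$ of $(0,\pi)^p\times(Y^+\cup Y^-)$.

The part over $Y^-$ has four contractible components, by Lemma 2(b).

The part over $Y^+$ is the disjoint union of the open sets $\{|\theta+\varphi-j\pi|<\pi/2\}$, $j\in\mathbb Z$. In one of these sets, forget $\theta_1,\dots,\theta_p$. What remains is $\{\varphi\in K\}\subset Y^+$ for an open interval $K$. Now forget $(a,s)$, using Lemma 2(a). What remains is
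$$\{(t,b):\ J(tb)\cap K\ne\emptyset\}.$$
This is $\mathbb R^2$ if $0\in K$. Otherwise it is $\{tb>0\}$, $\{tb<0\}$ or empty. In every case its components are convex. ∎

Suppose that all occurrences of a letter $k$ in $w$ are consecutive, say $w=w'k^pw''$. Lemma 3(b,c) gives $X(w)\cong X(w'w'')\times X(k^p)$. So, in proving that $w$ is good, **we may delete any letter whose occurrences are consecutive**.

*Proof of part 1.* Let $[k]$ stand for a possibly empty prefix of the word $k(k-1)\cdots1$, not necessarily the same at each occurrence. For $n\le4$, every permutation has a reduced word of the form $[1][2][3][4]$. This is the usual normal form given by insertion sort.

Delete the $4$, if present, to obtain $[1][2][3][3]$. If the $3$'s are not consecutive, then either $323\to232$ or $3213\to3231\to2321$ leaves a single $3$. Deleting the $3$'s now gives $[1][2]\,2^e\,[2][2]$ with $e\le1$. This word has the form
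$$[1][2]\;2^j\;[1][2].$$

Each factor $[1][2]$ is one of $\emptyset,1,2,12,21,121$. After the move $121\to212$, each is a subword of $212$. The whole word then either contains at most one $1$, or is a rotation of $1\,2^q\,1\,2^p$ with $q\le2$.

The case $q=2$ is covered by Lemma 4. If $q=1$, a braid move leaves a single $1$. So in every case other than $q=2$ we can delete the $1$'s. This leaves a word $2^r$, which is good. ∎

*A check.* The proof of Lemma 4 finds $p+9$ components in $X(1221\,2^p)$. For $\eta\in S_5$, the reduction deletes two single letters and ends at $1221\,2^4$. This gives $2\cdot2\cdot13=52$ components, the known number [AS, Section 2].

## 4. Proof of part 2 and of the Proposition

For $\sigma=563412$, the points of the Schubert cell have unique echelon representatives
$$\begin{pmatrix}A&F&I\\ G&I&0\\ I&0&0\end{pmatrix}$$
with arbitrary $2\times2$ blocks $A,F,G$. Let $F_1,F_2$ be the columns of $F$ and $G_1,G_2$ the rows of $G$. Put $A'=A-F_1G_1$ and $A''=A'-F_2G_2$. Taking Schur complements shows that $\Delta_1,\dots,\Delta_5$ are
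$$A_{11},\qquad \det A,\qquad \det A',\qquad \det A'',\qquad -A''_{22}.$$

Changing the signs of rows of $(A\ F)$ shows that $\mathrm{BL}_\sigma$ is the disjoint union of four copies of its open and closed subset $Z=\{A_{11}>0,\ \det A>0\}$. On $Z$, the columns of $A$ are $\rho_1e^{i\alpha}$ and $\omega=\rho_2e^{i(\alpha+\beta)}$, with parameters in the convex set
$$R=\{\rho_1,\rho_2>0,\ \ |\alpha|<\pi/2,\ \ 0<\beta<\pi\}.$$

We have $A'=(I+vf)A$, where $v=-F_1$ is an arbitrary vector and $f=G_1A^{-1}$ is an arbitrary real linear form. Give them coordinates by
$$v=(a+ib)\omega,\qquad t=f(\omega),\qquad s=f(i\omega).$$
Then $\det(I+vf)=1+f(v)=1+ta+sb$, and the second column of $A'$ is $\omega+tv=\zeta\omega$. Treat the step from $A'$ to $A''$ in the same way, with $\zeta\omega$ in place of $\omega$ and with primed coordinates. The second column of $A''$ is $\zeta'\zeta\omega$. Hence
$$Z\cong\{\operatorname{Im}(e^{i(\alpha+\beta)}\zeta\zeta')\ne0\}\ \subset\ R\times(Y^+\cup Y^-)\times(Y^+\cup Y^-).$$

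The part over $Y^+\times Y^+$ is the disjoint union of the open sets
$$Z_k=\{k\pi<\alpha+\beta+\varphi+\varphi'<(k+1)\pi\},\qquad k\in\mathbb Z.$$
The sum $\alpha+\beta$ ranges over $(-\pi/2,3\pi/2)$. Forgetting the coordinates of $R$ therefore leaves the condition
$$\varphi+\varphi'\in K_k=(k\pi-3\pi/2,\ k\pi+3\pi/2).$$
By Lemma 2(a) we may forget $(a',s')$, which leaves the condition that $\varphi$ lie in the interval $K_k-J(t'b')$. We may then forget $(a,s)$. Thus
$$Z_k\simeq\{(t,b,t',b')\in\mathbb R^4:\ J(tb)+J(t'b')\text{ meets }K_k\}.\tag{1}$$

*Proof of part 2.* For $k=2$ we have $K_2=(\pi/2,7\pi/2)$, so the set in (1) is
$$\{tb>0\}\cup\{t'b'>0\}.$$
Write $t=x+y$ and $b=x-y$, and likewise with primes. The set becomes $\{|x|>|y|\}\cup\{|x'|>|y'|\}$. Shrinking $y$ and $y'$ to $0$ retracts it onto the punctured plane $\{(x,x')\ne0\}$. So the open and closed set $Z_2$ is a component homotopy equivalent to $S^1$. ∎

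*Proof of the Proposition.* The set in (1) is $\mathbb R^4$ for $k=0,1$. For $k=3$ it is $\{tb>0,\ t'b'>0\}$, a disjoint union of four open orthants. For $k\ge4$ it is empty. Negative $k$ are symmetric.

On each remaining part of $Z$, one factor is $Y^-$. Apply Lemma 2(b) to that factor, with $M=R\times Y^\pm$ the product of the other two. Forgetting $(a,b)$ shows that $Y^+\simeq\mathbb R^2$ and $Y^-\simeq\mathbb R^2\setminus\{0\}$. So every component of a finite cover of $M$ is contractible or homotopy equivalent to $S^1$. ∎

## 5. Proof of part 3

Let $\Omega=\mathrm{Up}\,P_\eta\,\mathrm{Up}$, so that $\mathrm{BL}_\eta=\mathrm{Lo}\cap\Omega$. Put $d=\binom N2$. We have $\mathrm{Lo}\cong\mathbb R^d$ and $\Omega\cong\mathbb R^d\times\mathrm{Up}$, so $\mathrm{Lo}$ and all components of $\Omega$ are contractible. The minors in the lower left corner do not vanish on $\Omega$.

Let $m=\lfloor N/2\rfloor\ge3$. We write matrices in $m\times m$ blocks with respect to the reordered basis
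$$e_1,\dots,e_m;\quad e_N,e_{N-1},\dots,e_{N-m+1}.$$
If $N$ is odd, these block matrices are understood to fix the remaining vector $e_{m+1}$. For $l$ lower unitriangular, $u$ upper unitriangular and $*$ arbitrary, we then have
$$\begin{pmatrix}l&0\\ *&u\end{pmatrix}\in\mathrm{Lo},\qquad \begin{pmatrix}u&*\\0&l\end{pmatrix}\in\mathrm{Up},\qquad Q=\begin{pmatrix}0&-I\\ I&0\end{pmatrix}\in\Omega.$$

**Step 1: a sphere in $\mathrm{BL}_\eta$.** For $x\in\mathbb R^{m-1}$, define the $m\times m$ matrices
$$l=\begin{pmatrix}1&0\\x&I\end{pmatrix},\qquad u=\begin{pmatrix}1&-x^{T}\\0&I\end{pmatrix},\qquad g=lu.$$
For $H\in\mathrm{GL}_m(\mathbb R)$, put
$$\Phi_x(H)=\begin{pmatrix}I&lul\\0&I\end{pmatrix}\begin{pmatrix}0&-H\\ l^{-1}u^{-1}&0\end{pmatrix}\begin{pmatrix}I&ulu\\0&I\end{pmatrix}=\begin{pmatrix}l&g^2-H\\ l^{-1}u^{-1}&u\end{pmatrix}.\tag{2}$$
Set $L_x=\Phi_x(g^2)$ and $L'_x=\Phi_x(g^{-1})$. The right side of (2) shows that $L_x\in\mathrm{Lo}$. For $H=g^{-1}$, the middle factor in (2) equals
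$$\operatorname{diag}(u^{-1},l^{-1})\;Q\;\operatorname{diag}(u^{-1},l^{-1}),$$
so $L'_x\in\Omega$. Hence $L_x=L'_x\in\mathrm{BL}_\eta$ whenever $g^3=I$.

Let $r=|x|$. After an orthogonal change of basis in $\mathbb R^{m-1}$, the matrix $g$ is the direct sum of an identity matrix and
$$g_r=\begin{pmatrix}1&-r\\ r&1-r^2\end{pmatrix}.$$
This matrix has determinant $1$ and trace $2-r^2$. Thus $g^3=I$ both for $r=0$ and for $r=\sqrt3$, where the trace is $-1$. So $\mathrm{BL}_\eta$ contains the point $L_0$ and the sphere
$$\Sigma=\{L_x:\ |x|=\sqrt3\}.$$
Since $m\ge3$, this sphere is connected. Let $C$ be the component of $\mathrm{BL}_\eta$ that contains it.

**Step 2: $L_0\notin C$.** Take $x=(r,0,\dots,0)$ with $0\le r\le\sqrt3$. The paths $L_x$ in $\mathrm{Lo}$ and $L'_x$ in $\Omega$ have the same endpoints.

Suppose that these endpoints were joined by a path in $\mathrm{Lo}\cap\Omega$. By contractibility, both paths would be homotopic to it in $\mathrm{GL}_N(\mathbb R)$ with endpoints fixed. The loop $L_x(L'_x)^{-1}$ would then be null-homotopic.

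By (2), this loop is the conjugate of $\operatorname{diag}(g^3,I)$ by $\begin{pmatrix}I&lul\\0&I\end{pmatrix}$. Shrinking the block $lul$ to $0$ deforms it to the loop $g_r^3$ in $\mathrm{SL}_2(\mathbb R)\subset\mathrm{GL}_N(\mathbb R)$. The first column of $g_r^3$ is
$$\big(1-3r^2+r^4,\ \ r(1-r^2)(3-r^2)\big).$$
It travels from $(1,0)$ through the upper half-plane to $(-1,0)$ at $r=1$, and returns through the lower half-plane. So the loop generates $\pi_1(\mathrm{SL}_2(\mathbb R))=\mathbb Z$. Such a generator maps to the nonzero element of $\pi_1(\mathrm{GL}_N(\mathbb R),I)=\mathbb Z/2$, a contradiction.

**Step 3: a 2-group acts on $C$ with no common fixed point.** Let $\Gamma$ be the group of matrices $\operatorname{diag}(D,D)$, where $D$ is diagonal with entries $\pm1$. It acts on $\mathrm{BL}_\eta$ by conjugation. On the matrices $L_x$ it acts by changing signs of coordinates of $x$. So it preserves $\Sigma$, and hence $C$.

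A matrix in $\mathrm{Lo}$ that commutes with all of $\Gamma$ has the form $\begin{pmatrix}I&0\\ \Lambda&I\end{pmatrix}$ with $\Lambda$ diagonal. Suppose that such a matrix lies in $C$.

The leading principal minors of the lower left block are, up to sign, lower left corner minors in the original basis. They therefore do not vanish on $C$. On $\Sigma$ that block is $l^{-1}u^{-1}$, so they equal $1$ there. Hence they are positive on $C$, and $\Lambda$ has positive diagonal entries.

Our matrix is then conjugate to $L_0=\begin{pmatrix}I&0\\ I&I\end{pmatrix}$ by a positive diagonal matrix. The positive diagonal matrices form a connected group acting on $\mathrm{BL}_\eta$, so they preserve $C$. This gives $L_0\in C$, contradicting Step 2.

**Step 4: parity.** The set $C$ is an open semialgebraic subset of $\mathrm{Lo}=\mathbb R^d$, and $\Gamma$ acts by changing signs of coordinates. Partition $C$ according to the signs $+,0,-$ of the $d$ coordinates. The group $\Gamma$ permutes the nonempty pieces, and an element that preserves a piece fixes it pointwise. By Step 3, no piece is preserved by all of $\Gamma$. Since $\Gamma$ is a 2-group, every orbit of pieces has even size.

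The compactly supported Euler characteristic $\chi_c$ is additive over finite semialgebraic partitions, and it is equal on pieces in the same orbit. So $\chi_c(C)$ is even. By Poincaré duality, $\chi(C)=(-1)^d\chi_c(C)$ is even too. ∎
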